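\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{paralist}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Fair splittings below twice the maximum degree]{Fair splittings by independent sets\\ below twice the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
The strong coloring conjecture predicts that if the vertices of a graph of maximum degree~$\Delta$ are partitioned into parts of size $q \ge 2\Delta$, then they can be split into $q$ independent transversals. We prove this, and its list version, for every sufficiently large~$\Delta$, unless some vertex has more than $\Delta-\Delta^{1-\gamma}$ neighbors in a single part; here $\gamma>0$ is an absolute constant. Moreover, if no vertex has more than $(1-\varepsilon)\Delta$ neighbors in one part, then $q \ge (2-c(\varepsilon))\Delta$ is enough. It follows that fair splittings by $q$ independent sets exist for all $q \ge (2-c(\varepsilon))\Delta$, prime power or not, whenever no part has size between $q$ and~$(1+\varepsilon)q$. The proof evaluates the graph polynomial modulo a prime close to~$q$, after shrinking the parts by very different amounts.
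\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph and let $V_1 \sqcup \dots \sqcup V_m$ be a partition of its vertex set~$V$. Pairwise disjoint sets $S_1, \dots, S_q \subset V$ form a \emph{fair splitting} if each of them contains at least $\lfloor |V_j|/q \rfloor$ vertices of every part~$V_j$. They form an \emph{almost fair splitting} if each contains at least $\lfloor (|V_j|+1)/q \rfloor -1$ vertices of every~$V_j$, and together they miss at most $q-1$ vertices of every~$V_j$. Building on work of Aharoni et al.~\cite{aabcklz} and of Alishahi and Meunier~\cite{am}, Black, Cetin, Frick, Pacun, and Setiabrata~\cite{bcfps} asked how sparse $G$ has to be for such splittings by independent sets to exist. By equivariant topology they found almost fair splittings when $q$ is a prime power that exceeds, for every vertex, twice its degree plus the number of vertices at distance two from it. In terms of the maximum degree~$\Delta$ this is a quadratic bound.

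The central case of the problem is the one where all parts have size exactly~$q$. A fair splitting is then a partition of $V$ into $q$ \emph{independent transversals}, that is, a proper $q$-coloring of the graph $G^+$ obtained from $G$ by turning every part into a clique. Other partitions reduce to this case by cutting the parts into sets of size~$q$. Such colorings were introduced by Alon~\cite{alon92} and Fellows~\cite{fellows}. The \emph{strong coloring conjecture}, see Aharoni, Berger, and Ziv~\cite{abz}, states that they exist whenever $q \ge 2\Delta$. This would be optimal: one independent transversal exists for $q \ge 2\Delta$ by a theorem of Haxell~\cite{haxell01}, and Szab\'o and Tardos~\cite{st} constructed examples with $q = 2\Delta-1$ that have none. Haxell proved that $G^+$ is $q$-colorable for $q \ge 3\Delta-1$~\cite{haxell04} and for $q \ge (\frac{11}{4}+o(1))\Delta$~\cite{haxell08}. Lo and Sanhueza-Matamala~\cite{ls-m} reached $(2+o(1))\Delta$ when $\Delta$ is linear in~$|V|$.

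The \emph{local degree} of a partitioned graph is the largest number of neighbors that a vertex has in one part other than its own. Loh and Sudakov~\cite{ls} showed that for local degree $o(\Delta)$ parts of size $(1+o(1))\Delta$ have an independent transversal. When the local degree is a sufficiently small fraction of the part size, Chakraborti and Tran~\cite{ct} cover almost all vertices by disjoint independent transversals, and Zhang~\cite{zhang} covers all vertices under an Ore-type degree condition.

Here we allow the local degree to be $(1-o(1))\Delta$, and we obtain the conjectured bound for all large~$\Delta$, with room to spare.

\begin{theorem}
\label{thm:main}
There are constants $\gamma > 0$ and $\Delta_0$ such that the following holds for all integers $\Delta \ge \Delta_0$ and $q \ge 2\Delta - \Delta^{2/3}$. Let $G$ be a graph of maximum degree at most~$\Delta$ whose vertex set is partitioned into parts of size~$q$, with local degree at most $\Delta - \Delta^{1-\gamma}$. Then $G^+$ is $q$-choosable. In particular, the vertex set splits into $q$ independent transversals.
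\end{theorem}

A linear gap in the local degree gives a linear gain in the number of colors.

\begin{theorem}
\label{thm:linear}
For every $\varepsilon > 0$ there is a $c > 0$ such that the following holds for all sufficiently large~$\Delta$ and all $q \ge (2-c)\Delta$. Let $G$ be a graph of maximum degree at most~$\Delta$ whose vertex set is partitioned into parts of size~$q$, with local degree at most $(1-\varepsilon)\Delta$. Then the vertex set splits into $q$ independent transversals.
\end{theorem}

By the examples of Szab\'o and Tardos, both theorems are false without a bound on the local degree, and $c$ cannot exceed~$2\varepsilon$. Our $c$ is polynomial in~$\varepsilon$. Thus Theorem~\ref{thm:linear} is a stability theorem for strong colorings; for stability in the case of a single transversal see Haxell and Wdowinski~\cite{hw}. For large $\Delta$ we obtain the following.

\begin{compactenum}[(1)]
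\item\label{it:conj} Any counterexample to the strong coloring conjecture, or to its list version, has a vertex with more than $\Delta - \Delta^{1-\gamma}$ neighbors in a single part.
\item\label{it:fair} If $q \ge (2-c(\varepsilon))\Delta$ and no part has size in the interval $[q,(1+\varepsilon)q)$, then there is a fair splitting by $q$ independent sets.
\item\label{it:almost} There is an absolute constant $c>0$ such that for all $q \ge (2-c)\Delta$ every partition has an almost fair splitting by $q$ independent sets.
\end{compactenum}

We do not prove the strong coloring conjecture in full. The partitions singled out in Item~(\ref{it:conj}) are not covered by our argument; see Section~\ref{sec:rem}.

The proof uses the polynomial method of Alon and Tarsi~\cite{at}, which Fleischner and Stiebitz~\cite{fs} first applied to a problem of this kind. After the preliminaries in Section~\ref{sec:prel}, Section~\ref{sec:prime} gives a coloring criterion modulo a prime~$p$ for parts of size at most~$p-1$, together with two rules that shrink a part and remove vertices from the graph. Shrinking all parts by the same amount gains nothing on average. In Section~\ref{sec:levels} we therefore sort the parts into boundedly many levels, which will be shrunk by very different amounts. Theorems~\ref{thm:main} and~\ref{thm:linear} are proved in Section~\ref{sec:main}, and Items~(\ref{it:fair}) and~(\ref{it:almost}) in Section~\ref{sec:consequences}.

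\section{Preliminaries}
\label{sec:prel}

Graphs are finite and simple. We write $d_H(v)$ for the degree of $v$ in~$H$, and $N(v)$ for the set of its neighbors.

\medskip

\noindent
\textbf{Graph polynomials.} A graph is \emph{$q$-choosable} if it can be properly colored from any assignment of lists of size~$q$. Every vertex $v$ has a variable~$x_v$, and $f_H = \prod_{uv \in E(H)} (x_u - x_v)$; the sign will not matter. Polynomials have coefficients in~$\F_p$ for a fixed odd prime~$p$. The Combinatorial Nullstellensatz~\cite{alon99} states that if $\prod_v x_v^{q-1}$ is a monomial of maximal total degree in a polynomial~$f$, then $f$ does not vanish identically on any product of $q$-element subsets of an extension field.

\medskip

\noindent
\textbf{Alternating sums.} For a set $B$ of vertices let $\Van_B$ be the Vandermonde determinant in the variables $x_v$, $v \in B$. Let $\B$ be a family of disjoint vertex sets, called \emph{blocks}. Vertices in no block are \emph{free}. A polynomial $h$ is \emph{admissible} if it has degree at most $|B|-1$ in $x_v$ whenever $v \in B \in \B$. For admissible $h$ the identity
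\begin{equation}
\label{eq:alt}
\sum_{\sigma \in \prod_{B \in \B} \mathfrak S_B} \sgn(\sigma)\, \sigma(h) = \alt_\B(h) \prod_{B \in \B} \Van_B
\end{equation}
defines a polynomial $\alt_\B(h)$ in the free variables. Indeed, a monomial in the other variables is sent to $\pm 1$ if its exponents on every block $B$ are $0, \dots, |B|-1$ in some order, and to $0$ otherwise.

Let $H$ be a graph with blocks~$\B$; edges inside blocks are allowed. We call $(H,\B)$ \emph{solvable} if there is a polynomial $g$ such that $f_H g$ is admissible and $\alt_\B(f_H g) \ne 0$. By linearity, $g$ can then be taken to be a monomial that involves no free variable.

\begin{lemma}
\label{lem:choosable}
If $\B$ is a partition of the vertex set of $G$ into parts of size~$q$ and $(G,\B)$ is solvable, then $G^+$ is $q$-choosable.
\end{lemma}

\begin{proof}
Let $g$ be a monomial as above. The polynomial $f_G\, g \prod_B \Van_B$ is homogeneous, and its coefficient of $\prod_v x_v^{q-1}$ is $\pm\alt_\B(f_G g) \ne 0$. Identify the colors with distinct elements of an infinite field of characteristic~$p$ and apply the Combinatorial Nullstellensatz.
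\end{proof}

\noindent
\textbf{Probabilistic tools.} We use the local lemma~\cite{as} in the following form. Suppose that bad events are determined by independent variables, that each has probability $\exp(-\Delta^{\Omega(1)})$, and that each shares variables with at most $\Delta^{O(1)}$ others. Then for large $\Delta$ all of them can be avoided. By Chernoff's bound, a binomial variable with mean $\mu$ lies in $[\mu/2,2\mu]$ except with probability at most~$2e^{-\mu/8}$. If a uniformly random subset of prescribed size is chosen independently in every part, then the number of chosen vertices in a fixed set of size at most $n$ exceeds its mean by~$t$ with probability at most $e^{-2t^2/n}$ (Hoeffding~\cite{hoeffding}). If changing the $j$th of several independent variables changes $Z$ by at most~$c_j$, then $Z$ deviates from its mean by $t$ with probability at most $2\exp(-2t^2/\sum c_j^2)$ (McDiarmid~\cite{mcdiarmid}).

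\medskip

\noindent
\textbf{Rounding and primes.} Suppose that finitely many elements have weights in $[0,1]$ and that each lies in at most three sets of a given family. By the Beck--Fiala theorem~\cite{bf}, the non-integral weights can be rounded to $0$ or $1$ so that the total weight of every set changes by less than three. For large $x$ there is a prime in $[x-x^{0.525},x]$; see Baker, Harman, and Pintz~\cite{bhp}.

\section{Graph polynomials modulo a prime}
\label{sec:prime}

Blocks of size $p-1$ are special because $(p-1)!$ is nonzero modulo~$p$. The same fact drives the optimal colored Tverberg theorem of Blagojevi\'c, Matschke, and Ziegler~\cite{bmz}, which is one of the ingredients of~\cite{bcfps}. We show that this nonvanishing survives when edges are added one at a time.

Let $D = \sum_v \partial/\partial x_v$. This derivation annihilates all graph polynomials, and $D^p = 0$. Let $P_a$ be the space of polynomials of degree at most $a$ in one variable. Tensor products of such spaces are modules over $\Lambda = \F_p[D]/(D^p)$. The next lemma is a form of the classical decomposition of a tensor product of Jordan blocks in characteristic~$p$; compare Green~\cite{green}.

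\begin{lemma}
\label{lem:jordan}
Let $a,b \le p-2$ with $a+b \ge p-1$. Let $M = P_a \otimes P_b \otimes R$, where the first two factors have variables $x$ and~$y$, and $R$ is a tensor product of spaces $P_c$ in other variables. Then every $h \in M$ with $Dh = 0$ can be written as $h = (x-y)h' + Dh''$, where $h' \in P_{a-1} \otimes P_{b-1} \otimes R$, $Dh' = 0$, and $h'' \in M$.
\end{lemma}

\begin{proof}
For $p-1 \le n \le a+b$ choose a monomial $m_n = x^\alpha y^\beta \in P_a \otimes P_b$ of degree~$n$. Then $D^{p-1}m_n \ne 0$, since its coefficient of $y^{n-p+1}$ is $\binom{p-1}{\alpha}\alpha!\,\beta!/(n-p+1)!$. The elements $D^{p-1}m_n$ have distinct degrees, so the $m_n$ are a basis of a free graded submodule $U \subset P_a \otimes P_b$. Free $\Lambda$-modules are injective, so $U$ has a graded complementary submodule~$U'$.

In degree $n$ with $p-1 \le n \le a+b$, both $U$ and $P_a \otimes P_b$ have dimension $a+b-n+1$. Also, $U$ contains the nonzero constant $D^{p-1}m_{p-1}$. Hence $U'$ lives in degrees $1, \dots, p-2$. If $w \in U'$ is homogeneous of degree~$n$, then the constant $D^n w = n!\, w(1,1)$ lies in~$U'$, so $w(1,1) = 0$. Thus every element of $U'$ is divisible by~$x-y$.

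Write $h = h_1 + h_2$ with $h_1 \in U \otimes R$ and $h_2 \in U' \otimes R$. Both summands are annihilated by~$D$. The module $U \otimes R$ is free: if $r$ runs through a basis of~$R$, the elements $D^i(m_n r)$ with $0 \le i < p$ are related to the basis $(D^i m_n) r$ by a unitriangular matrix. So $h_1$ lies in the image of~$D$. Finally, $h_2 = (x-y)h'$ with $h' \in P_{a-1} \otimes P_{b-1} \otimes R$, and $(x-y)Dh' = Dh_2 = 0$.
\end{proof}

\begin{theorem}
\label{thm:prime}
Let $H$ be a graph with blocks $\B$ of size at most $p-1$. Put $\lambda(v) = p-1-|B|$ for $v \in B \in \B$, and $\lambda(v) = 0$ for free~$v$. Suppose that every subgraph $F$ of $H$ with at least one edge has an edge $uv$ with
\begin{equation}
\label{eq:light}
d_F(u) + d_F(v) + \lambda(u) + \lambda(v) \le p-1.
\end{equation}
Then $(H,\B)$ is solvable.
\end{theorem}

\begin{proof}
Assume first that every vertex lies in a block of size~$p-1$. Removing edges that satisfy~\eqref{eq:light} and reversing the order, we get spanning subgraphs $H_0 \subset H_1 \subset \dots \subset H$, where $H_0$ has no edges and $H_i$ arises from $H_{i-1}$ by adding an edge $uv$ with $d_{H_i}(u) + d_{H_i}(v) \le p-1$. Let $M_i$ be the space of polynomials of degree at most $p-2-d_{H_i}(w)$ in each~$x_w$, and define $\varphi_i \colon M_i \to \F_p$ by $\varphi_i(h) = \alt_\B(f_{H_i}h)$. The derivation $D$ commutes with permutations of the variables and annihilates $f_{H_i}$ and each~$\Van_B$. Applying it to~\eqref{eq:alt} gives $\varphi_i \circ D = 0$.

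We claim that for every $i$ there is an $h \in M_i$ with $Dh = 0$ and $\varphi_i(h) \ne 0$. For $i = 0$ take $h = \prod_B \Van_B$, for which $\varphi_0(h) = ((p-1)!)^{|\B|}$. Suppose that $h$ works for $i-1$, and let $uv$ be the next edge. The degree bounds $a$ and $b$ for $x_u$ and $x_v$ in $M_{i-1}$ satisfy
$$a+b = 2p-2-d_{H_i}(u)-d_{H_i}(v) \ge p-1.$$
Lemma~\ref{lem:jordan} gives $h = (x_u-x_v)h' + Dh''$ with $h' \in M_i$ and $Dh' = 0$. Then $\varphi_i(h') = \pm\varphi_{i-1}(h) \ne 0$. This proves the claim, and so $(H,\B)$ is solvable.

In general, enlarge each block $B$ by a set $A_B$ of $p-1-|B|$ new vertices, and add all edges between $A_B$ and~$B$. Put each free vertex into a new block with $p-2$ new isolated vertices. The resulting pair $(H',\B')$ satisfies the hypothesis with $\lambda = 0$. Indeed, the new edges raise the degree of an old vertex $v$ by at most~$\lambda(v)$, and in a subgraph that has only new edges every edge has degree sum at most $|A_B| + |B| = p-1$. So there is a monomial $g'$ such that $f_{H'}g'$ is admissible and $\alt_{\B'}(f_{H'}g') \ne 0$. Let $g$ be the part of $g'$ in the old variables. Then $f_H g$ is admissible for~$\B$, and $f_{H'}g'/(f_H g)$ is symmetric in the variables of each $B \in \B$. If $\alt_\B(f_H g)$ were zero, the alternating sum of $f_{H'}g'$ would vanish over $\prod_{B \in \B} \mathfrak S_B$, and hence over the larger group $\prod_{B \in \B'} \mathfrak S_B$, a contradiction.
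\end{proof}

The following two rules will let us reach the situation of Theorem~\ref{thm:prime}. They place no restriction on the sizes of the blocks relative to~$p$.

\begin{lemma}[Freeing a vertex]
\label{lem:free}
Let $v \in B \in \B$ with $d_H(v) \le |B|-1$, and let $\B'$ arise from $\B$ by removing $v$ from~$B$. If $(H,\B')$ is solvable, then so is $(H,\B)$.
\end{lemma}

\begin{proof}
Let $h = f_H g$ witness that $(H,\B')$ is solvable, where $g$ does not involve~$x_v$. With a new free variable~$s$, the polynomial $\tilde h = h \prod_{u \in B \setminus \{v\}} (s-x_u)$ is admissible for~$\B$. Write down~\eqref{eq:alt} for $\tilde h$ and substitute $x_v = s$. The terms with $\sigma(v) \ne v$ contain the factor $s-x_v$ and vanish. Comparing what remains with~\eqref{eq:alt} for $h$ and $\B'$ gives
$$\alt_\B(\tilde h) = \pm\alt_{\B'}(h)|_{x_v = s} \ne 0.$$
So the coefficient of some power of $s$ in $\tilde h$ witnesses that $(H,\B)$ is solvable.
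\end{proof}

\begin{lemma}[Deleting an edge]
\label{lem:delete}
Let $uw$ be an edge of $H$, where $u$ is free. Suppose that $w$ is free, or that $w \in B \in \B$ and $d_H(u) + d_H(w) \le |B|$. If $(H-uw,\B)$ is solvable, then so is $(H,\B)$.
\end{lemma}

\begin{proof}
If $w$ is free, then $\alt_\B$ commutes with multiplication by $x_u-x_w$, and we are done. Otherwise let $n = |B|-d_H(w)$, so that $n \ge d_H(u)$. There is a monomial $g$, involving neither $x_w$ nor free variables, such that the polynomials
$$y_i = \alt_\B(f_{H-uw}\, g\, x_w^i), \qquad 0 \le i \le n,$$
are defined and not all zero. Each has degree at most $d_H(u)-1 < n$ in~$x_u$. If $(H,\B)$ is not solvable, then $y_{i+1} - x_u y_i = \pm\alt_\B(f_H\, g\, x_w^i) = 0$ for all $i < n$. Then $y_0 \ne 0$ and $y_n = x_u^n y_0$, which contradicts the degree bound.
\end{proof}

\section{Assigning levels to the parts}
\label{sec:levels}

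Let $\Delta$ be large, and set
$$L = 10^6, \qquad \gamma = 10^{-9}, \qquad \delta = \Delta^{-\gamma}, \qquad \rho = \delta^{23}, \qquad \eta = \Delta^{-1/6}.$$
In this section $G$ is $\Delta$-regular, its parts are independent sets of size at most~$2\Delta$, and its local degree is at most $(1-\delta)\Delta$. Thus every vertex has at least $\delta\Delta$ neighbors outside of any given part. A nonempty vertex set $C$ is \emph{closed} if each of its vertices has at most $\eta\Delta$ neighbors outside of~$C$.

Suppose that every part is assigned a \emph{level} in $\{1, \dots, L\}$. The level of a vertex is that of its part. A vertex is \emph{mixed} if there are two levels that each contain at least $\rho\Delta$ of its neighbors. A vertex $v$ is a \emph{pivot} if for some $\ell$ greater than the level of~$v$, it has at least $\rho\Delta$ mixed neighbors of level~$\ell$ and at least $\rho\Delta$ neighbors of level less than~$\ell$.

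\begin{theorem}
\label{thm:levels}
The levels can be assigned so that every closed set contains a pivot.
\end{theorem}

There are too many closed sets to treat them one by one, so we first replace them by local objects. A closed set $C$ \emph{almost contains} a set $A$ if $|A \setminus C| \le \delta^{12}\Delta$. An \emph{atom} is a set of $\lceil \Delta/5 \rceil$ vertices that is almost contained in every closed set that meets it. Fix a maximal family $\A$ of pairwise disjoint atoms. A \emph{source} is a member of $\A$ or the neighborhood of a vertex.

For a source $A$ and $i \in \{1,2,3\}$, let $\pi_{A,i}$ be the distribution of the simple random walk after $i$ steps, started at a uniformly random vertex of~$A$. A vertex $v$ is \emph{heavy} for $\pi_{A,i}$ if $\pi_{A,i}(v) > \delta^{14}/\Delta$, and \emph{light} otherwise. There are at most $\delta^{-14}\Delta$ heavy vertices. We call $A$ \emph{diffuse} if for some $i$ the light vertices have total probability at least~$\delta^{11}$, and \emph{compact} otherwise.

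\begin{lemma}
\label{lem:sources}
Every closed set almost contains a diffuse source or a compact member of~$\A$.
\end{lemma}

\begin{proof}
Let $C$ be closed and let $z \in C$. Since $C$ almost contains~$N(z)$, we may assume that $N(z)$ is compact. Let $X = N(z) \cap C$, and let $Y$ be the set of vertices of $C$ that are heavy for~$\pi_{N(z),1}$. At least $(1-\delta^{11}-2\eta)\Delta^2 > \Delta^2/2$ pairs in $X \times Y$ are adjacent. Repeatedly remove from $X$ a vertex with fewer than $\Delta/4$ neighbors in~$Y$, or from $Y$ a vertex with fewer than $\delta^{14}\Delta/4$ neighbors in~$X$. This destroys at most $\Delta^2/2$ adjacent pairs, so both sets remain nonempty.

Next, as long as some closed set $C'$ meets $Y$ but misses more than $\delta^{12}\Delta$ of its vertices, replace $X$ and $Y$ by $X \cap C'$ and $Y \cap C'$. This happens at most $\delta^{-26}$ times. Each time, a surviving vertex of either set loses at most $\eta\Delta$ neighbors in the other set, and $\eta\delta^{-26} = o(\delta^{14})$. At the end $Y$ is nonempty, its vertices still have neighbors in~$X$, and these have at least $\Delta/5$ neighbors in~$Y$. Any $\lceil \Delta/5 \rceil$ vertices of $Y$ now form an atom inside~$C$. By maximality of~$\A$, the set $C$ meets a member of~$\A$, and hence almost contains it. This member is either diffuse or compact.
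\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
We attach a random tuple of vertices to every diffuse source and to every compact member of~$\A$. By a \emph{neighbor of $a$ avoiding $b$} we mean a uniformly random neighbor of $a$ outside of the part of~$b$. It takes each value with probability at most $1/(\delta\Delta)$. An entry of a random tuple is \emph{fixed} if it always lies in the same part, and \emph{spread} if it lies in each part with probability at most~$\delta$.

\smallskip
\noindent
\emph{Tuples for diffuse sources.} Choose $i$ as in the definition of a diffuse source~$A$. Draw $v$ from $\pi_{A,i}$ conditioned on being light. Let $u$ be a uniformly random neighbor of~$v$, and $w$ a neighbor of $v$ avoiding~$u$. Let $y$ be a uniformly random neighbor of~$u$, and $y'$ a neighbor of $u$ avoiding~$y$. The vertex $v$ takes each value with probability at most~$\delta^3/\Delta$. As $G$ is regular, every entry of $(v,u,w,y,y')$ takes each value with probability at most~$\delta^2/\Delta$. So all five entries are spread.

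\smallskip
\noindent
\emph{Tuples for compact atoms.} For a compact $A \in \A$ define a random walk $(x_0, \dots, x_5)$ from the middle outward. Choose $x_2 \in A$ and a neighbor $x_3$ of $x_2$ uniformly at random. Let $x_1$ be a neighbor of $x_2$ avoiding~$x_3$, and $x_0$ a neighbor of $x_1$ avoiding~$x_2$. Symmetrically, let $x_4$ be a neighbor of $x_3$ avoiding~$x_2$, and $x_5$ a neighbor of $x_4$ avoiding~$x_3$. The \emph{relevant pairs} of indices are
$$02, \quad 12, \quad 13, \quad 23, \quad 24, \quad 34, \quad 35.$$
The two entries of a relevant pair always lie in different parts.

A \emph{cell} of $A$ is an event of probability at least $\delta^6/2$, conditioned on which every $x_i$ is fixed or spread. Every event of probability at least $1/2$ contains a cell: while some entry is neither fixed nor spread, condition further on its most likely part. Hence $A$ has pairwise disjoint cells of total probability at least~$1/2$. From now on we consider only these cells.

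A cell \emph{loads} a part if it fixes $x_2$ or $x_3$ to that part. The members of $\A$ are disjoint and $G$ is regular, so for every vertex $v$ both $\sum_A \Pr(x_2 = v)$ and $\sum_A \Pr(x_3 = v)$ are at most~$5/\Delta$. Thus the probabilities of all cells that load a given part add up to at most~$20$. Give each cell $\Omega$ the weight $\min\{1, 6\Pr(\Omega)\}$. Apply the Beck--Fiala theorem to the sets of cells that belong to one atom and the sets of cells that load one part. Every compact atom has a cell of weight one or cells of total weight at least three, so one of its cells has weight one after rounding. Select such a cell~$\Omega_A$. Each part is loaded by at most $123$ selected cells.

\smallskip
\noindent
\emph{Choosing the levels.} Join two parts by an auxiliary edge if some $\Omega_A$ fixes the two entries of a relevant pair to these parts. Every relevant pair contains the index $2$ or~$3$, and each of these indices lies in four relevant pairs. So the auxiliary graph has an orientation with outdegrees at most~$492$. It is therefore $984$-degenerate and has a proper coloring $\kappa$ with values in $\{1, \dots, 1000\}$.

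Now give every part an independent uniformly random label $\xi \in \{1, \dots, 1000\}$, and let its level be $1000(\xi-1)+\kappa$. We claim that the labels can be chosen so that the following hold, where probabilities refer to the random tuples.
\begin{compactenum}[(a)]
\item For every diffuse source, with probability at least $1/4$ we have $\xi(u) > \max\{\xi(v),\xi(w)\}$ and $\xi(y) \ne \xi(y')$.
\item For every compact $A \in \A$, conditioned on~$\Omega_A$, with probability at least $1/2$ every relevant pair with a spread entry receives two different labels.
\end{compactenum}
Regard the probability in (a) or (b) as a function $Z$ of the labels, and in (b) condition on the labels of the parts to which entries are fixed. In (a) the vertices $u,v,w$ lie in three different parts and $y,y'$ in two, so the mean of $Z$ exceeds~$0.3$. In (b) some spread entry lands in the part of a fixed entry with probability at most~$36\delta$, so the mean is at least $1-36\delta-7/1000$. Changing the label of any other part $V_j$ changes $Z$ by at most the probability $c_j$ that the tuple meets~$V_j$. Here $c_j \le 6\delta$ and $\sum c_j \le 6$, so $\sum c_j^2 \le 36\delta$. By McDiarmid's inequality each requirement fails with probability $\exp(-\Omega(1/\delta))$. It involves only parts that have a vertex within distance five of the source, so it shares labels with $\Delta^{O(1)}$ other requirements. The local lemma proves the claim.

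\smallskip
\noindent
\emph{Finding a pivot.} The \emph{type} of a vertex consists of its level and the information whether it is mixed. An ordered pair $(a,b)$ of adjacent vertices is \emph{rare} if fewer than $\rho\Delta$ neighbors of $a$ have the type of~$b$. Every vertex is the first entry of at most $2L\rho\Delta$ rare pairs. Let $C$ be closed, and let $A$ be the source provided by Lemma~\ref{lem:sources}.

Suppose that $A$ is diffuse. Then $v \notin C$ has probability at most $(5\delta^{12}+3\eta)/\delta^{11} = o(1)$. Each of $(v,u)$, $(v,w)$, $(u,y)$, $(u,y')$ is rare with probability at most $2L\rho/\delta = o(1)$. By~(a) there is an outcome in which $v \in C$, none of these pairs is rare, $y$ and $y'$ have different levels, and $u$ has a higher level than $v$ and~$w$. Then $u$ is mixed and $v$ is a pivot.

Suppose that $A \in \A$ is compact. By (b) and the choice of~$\kappa$, with probability at least $\delta^6/4$ every relevant pair receives two different levels. We show that three undesirable events have probability~$o(\delta^6)$.
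\begin{compactitem}
\item One of $x_2$ and $x_3$ lies outside of~$C$. This has probability at most $5\delta^{12}+\eta$.
\item Some $x_i$ lies outside of the set $W$ that consists of $A$ and the vertices that are heavy for $\pi_{A,1}$, $\pi_{A,2}$, or~$\pi_{A,3}$. The distribution of each $x_i$ with $i \ne 2$ is bounded by $\delta^{-2}$ times one of these three distributions. As $A$ is compact, this event has probability at most~$5\delta^9$.
\item All $x_i$ lie in~$W$, and two consecutive entries form a rare pair in some order. We have $|W| \le 4\delta^{-14}\Delta$, and $(x_i,x_{i+1})$ takes each value with probability at most $5/(\delta\Delta)^2$. So this event has probability $O(\rho\delta^{-16}) = O(\delta^7)$.
\end{compactitem}
Take an outcome that avoids these events and in which every relevant pair receives two different levels. For $1 \le i \le 4$ the levels of $x_{i-1}$ and $x_{i+1}$ differ, so $x_i$ is mixed. Let $x_i$ have the highest level among $x_1, \dots, x_4$. If $i \le 2$, then $x_{i+1}$ and $x_{i+2}$ have strictly lower levels than~$x_i$, so $x_{i+1}$ is a pivot. If $i \ge 3$, then $x_{i-1}$ is a pivot for the same reason. In both cases the pivot is $x_2$ or~$x_3$, so it lies in~$C$.
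\end{proof}

\section{Proof of the main results}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the constants of Section~\ref{sec:levels}. If $q > 2\Delta$, replace $\Delta$ by $\lceil q/2 \rceil$. This preserves the hypotheses, so assume $2\Delta-\Delta^{2/3} \le q \le 2\Delta$. Deleting the edges inside the parts does not change~$G^+$. We may also assume that $G$ is $\Delta$-regular: take two disjoint copies of the partitioned graph, join every vertex of degree less than $\Delta$ to its copy, and repeat. This preserves the bound on the local degree. Assign levels according to Theorem~\ref{thm:levels}, and choose a prime $p$ such that $r = q-(p-1)$ satisfies $0 \le r \le \Delta^{2/3}$.

For $0 \le \ell \le L$ let
$$\tau_\ell = \Delta^{0.7 + 0.1\ell/L}.$$
Since $23\gamma < 0.1/L$, for large $\Delta$ we have
$$\rho\tau_\ell \ge 24\,\tau_{\ell-1}, \qquad \tau_0 \ge 4\Delta^{2/3}, \qquad 3\tau_L \le \eta\Delta < \rho\Delta.$$
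Put every vertex of level $\ell$ into a set $T$ independently with probability $\tau_\ell/(2q)$. By Chernoff's bound and the local lemma there is an outcome with the following properties.
\begin{compactenum}[(i)]
\item A part of level $\ell$ contains between $\tau_\ell/4$ and $\tau_\ell$ vertices of~$T$.
\item If a vertex has at least $\rho\Delta$ neighbors of level~$\ell$, then at least $\rho\tau_\ell/8 \ge 3\tau_{\ell-1}$ of them lie in~$T$.
\item If a vertex has at least $\rho\Delta$ mixed neighbors of level~$\ell$, then at least $3\tau_{\ell-1}$ of them lie in~$T$.
\end{compactenum}
Let $\B$ consist of the blocks $V_j \setminus T$. By~(i), a block $B$ of level $\ell$ satisfies
\begin{equation}
\label{eq:size}
2\Delta - 2\tau_\ell \le q - \tau_\ell \le |B| \le p-1.
\end{equation}
In particular $|B| > \Delta$, so Lemma~\ref{lem:free} allows us to free the vertices of $T$ one at a time. By Lemma~\ref{lem:choosable} it suffices to show that $(G,\B)$ is solvable.

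We now delete edges by Lemma~\ref{lem:delete}. First delete all edges inside~$T$. Then let $u \in T$ be mixed, with at least $\rho\Delta$ neighbors in each of the levels $\ell' < \ell$. By~(ii) the degree of $u$ has dropped to at most $\Delta - 3\tau_{\ell'}$. So by~\eqref{eq:size} we may delete all remaining edges from $u$ to level~$\ell'$. After that the degree of $u$ is at most $\Delta - \rho\Delta \le \Delta - 2\tau_L$, and we may delete all other edges at~$u$. Doing this for every mixed $u \in T$ leaves a graph $H$ in which all mixed vertices of $T$ are isolated. It suffices to show that $(H,\B)$ is solvable.

We check the hypothesis of Theorem~\ref{thm:prime}. Every vertex $v$ of level~$\ell$, free or not, has $\lambda(v) \le \tau_\ell - r$. Let $F$ be a nonempty subgraph of $H$ without isolated vertices. An edge $vw$ of $F$ whose endpoints have levels at most $\ell$ satisfies~\eqref{eq:light} as soon as
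\begin{equation}
\label{eq:suff}
d_F(v) + d_F(w) \le 2\Delta - 3\tau_\ell,
\end{equation}
because $2\Delta - \tau_\ell - 2r \le q-r = p-1$. If some vertex of $F$ has degree at most $\Delta - 3\tau_L$, then any edge at this vertex satisfies~\eqref{eq:suff} with $\ell = L$. Otherwise the vertex set of $F$ is closed in~$G$, so it contains a pivot~$v$. Let $\ell$ be as in the definition of a pivot. By~(iii), $d_F(v) \le \Delta - 3\tau_{\ell-1}$. Moreover, $v$ has at least $\rho\Delta > 3\tau_L$ neighbors in $G$ of level less than~$\ell$, so one of them, say~$w$, is adjacent to $v$ in~$F$. The edge $vw$ satisfies~\eqref{eq:suff} with $\ell-1$ in place of~$\ell$. Thus Theorem~\ref{thm:prime} applies, and the proof is complete.
\end{proof}

To deduce Theorem~\ref{thm:linear} we use repeated random halving, as in Alon~\cite{alon92}. The saving of $\Delta^{2/3}$ in Theorem~\ref{thm:main} exceeds the errors that this introduces.

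\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume $\varepsilon \le 1/2$. Let $K$ be a sufficiently large power of~$1/\varepsilon$, let $c = K^{-1/2}$, and let $\Delta \ge K$. As before we may assume that $q \le 2\Delta$ and that the parts are independent. Put $\Delta_i = \Delta/2^i$ for $i \ge 0$, and define $n$ by $K \le \Delta_n < 2K$.

We claim that for $0 \le i \le n$ the vertex set can be partitioned into $2^i$ sets $U$ with the following properties. The set $U$ meets all parts in the same number $q_U$ of vertices, where $|q_U - q/2^i| < 1$. The induced graph $G[U]$ has maximum degree at most $\Delta_i + 10\Delta_i^{0.55}$ and local degree at most $(1-\varepsilon)\Delta_i + 10\Delta_i^{0.55}$. To pass from $i$ to $i+1$, split every $U \cap V_j$ independently and uniformly at random into sets of sizes $\lfloor q_U/2 \rfloor$ and $\lceil q_U/2 \rceil$. By Hoeffding's inequality and the local lemma, this can be done so that every set $S$ of the form $N(v) \cap U$ or $N(v) \cap U \cap V_j$ with $v \in U$ has at most $|S|/2 + \Delta_i^{0.55}$ vertices in each half. Since $6\Delta_i^{0.55} \le 10\Delta_{i+1}^{0.55}$, the claim follows.

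Now let $i = n$ and $\Delta' = \lfloor \Delta_n + 10\Delta_n^{0.55} \rfloor$. For large $K$ every $G[U]$ has local degree at most $\Delta'+1-\varepsilon\Delta_n \le \Delta' - (\Delta')^{1-\gamma}$, and
$$q_U \ge (2-c)\Delta_n - 1 \ge 2\Delta' - 20\Delta_n^{0.55} - 2K^{1/2} - 1 \ge 2\Delta' - (\Delta')^{2/3}.$$
By Theorem~\ref{thm:main} each $U$ splits into $q_U$ independent transversals. The numbers $q_U$ add up to~$q$.
\end{proof}

\section{Consequences of the main results}
\label{sec:consequences}

A part that is noticeably larger than $q$ can be cut into sets of size $q$ in many ways. A random choice makes the condition on the local degree automatic, so only the maximum degree appears in the next statement.

\begin{theorem}
\label{thm:fair}
For every $\varepsilon > 0$ there is a $c > 0$ such that the following holds for all sufficiently large~$\Delta$ and all $q \ge (2-c)\Delta$. Let $G$ have maximum degree at most~$\Delta$, and let $V_1 \sqcup \dots \sqcup V_m$ be a partition of its vertex set in which no part has size in $[q,(1+\varepsilon)q)$. Then $G$ has a fair splitting by $q$ independent sets that cover all vertices.
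\end{theorem}

\begin{proof}
We may assume $\varepsilon \le 1$ and $q \le 2\Delta$. Cutting sets of size $2q$ off the parts of size at least $4q$ only strengthens the requirement, so assume that all parts have size less than~$4q$. In every $V_j$ choose $\lfloor |V_j|/q \rfloor$ disjoint sets of size $q$ uniformly at random, independently for different~$j$. The expected number of neighbors of a vertex in one such set is at most $\Delta/(1+\varepsilon) \le (1-\varepsilon/2)\Delta$. By Hoeffding's inequality and the local lemma we can ensure that all these numbers are at most $(1-\varepsilon/3)\Delta$. Complete every vertex outside of the chosen sets to a set of size $q$ by adding $q-1$ isolated vertices. Theorem~\ref{thm:linear} splits the new partition into $q$ independent transversals, and each of them contains at least $\lfloor |V_j|/q \rfloor$ vertices of~$V_j$.
\end{proof}

The examples of Szab\'o and Tardos show that some restriction on the sizes of the parts is necessary here. For almost fair splittings none is needed.

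\begin{theorem}
\label{thm:almost}
There is an absolute constant $c > 0$ such that for all sufficiently large $\Delta$ and all $q \ge (2-c)\Delta$, every partitioned graph of maximum degree at most $\Delta$ has an almost fair splitting by $q$ independent sets that cover all vertices.
\end{theorem}

\begin{proof}
If $q \le |V_j| < 3q/2$, then $\lfloor (|V_j|+1)/q \rfloor - 1 = 0$. Break such parts into singletons and apply Theorem~\ref{thm:fair} with $\varepsilon = 1/2$. For the other parts use $\lfloor |V_j|/q \rfloor \ge \lfloor (|V_j|+1)/q \rfloor - 1$.
\end{proof}

\section{Concluding remark}
\label{sec:rem}

\begin{remark}
In the proof of Theorem~\ref{thm:main} the local degree enters only through Theorem~\ref{thm:levels}. That theorem fails if $G$ has a component $K_{\Delta,\Delta}$ each of whose sides lies inside one part, since no vertex of such a component is mixed. This is not only a defect of the method. Our argument works for some $q < 2\Delta$, and no such argument can cover all partitions. For large~$\Delta$, what remains of the strong coloring conjecture is the case of local degree greater than $\Delta - \Delta^{1-\gamma}$, where a proof has to distinguish $q = 2\Delta$ from $q = 2\Delta-1$.
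\end{remark}

\end{document}
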